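\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd,slashed}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\uc}{\mathfrak{uc}}
\newcommand{\ucbar}{\overline{\mathfrak{uc}}}
\newcommand{\cl}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Corollary \ref{cor:module}}
\newtheorem*{introB}{Theorem \ref{thm:index}}
\newtheorem*{introC}{Corollaries \ref{cor:twist} and \ref{cor:shriek}}
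\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Plaques and the $K$-theory of leaf spaces]
{Plaques, the module structure on the $K$-theory of leaf spaces,
and twisted longitudinal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K56 (primary), 46L80, 57R30, 58J22 (secondary)}

\begin{document}

\begin{abstract}
Wulff showed that Connes' $K$-theory of the leaf space of a foliation is a
module over the $K$-theory of the stable Higson corona of the foliated cone,
and that multiplication in this module computes twisted longitudinal indices.
We give a short proof of these theorems, including their $E$-theoretic forms.
The analysis consists in comparing a function of vanishing variation with
functions that are constant on plaques. The same proof covers the full
foliation algebra and maximal tensor products.
\end{abstract}

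\maketitle

\section{Introduction}

Consider a compact foliated manifold $(M,\cF)$ with foliation $C^*$-algebra
$A$. Connes' model for the $K$-theory of its leaf space is
$K_C^*(M/\cF)=K_{-*}(A)$ \cite{Connes}. Roe \cite{RoeFol} proposed a second
model, built from the coarse geometry of the foliated cone $X=\cO(M,\cF)$, and
conjectured that it is a ring acting on the first. Wulff \cite{W} carried out
this programme with the help of the stable Higson corona $\cfrak(X)$ of Emerson
and Meyer \cite{EM}. He set
\[K^*_{FJ}(M/\cF)=K_{-*}(\cfrak(X))\]
and proved the following results, which we number as they appear below.

\begin{introA}
There is an asymptotic morphism $\fm_\K$, given by multiplication with
functions on the slices of the cone, which makes $K_C^*(M/\cF)$ a module over
$K^*_{FJ}(M/\cF)$.
\end{introA}

Write $p\colon M\to M/\cF$ for the projection to the leaf space. The link with
index theory is an identity in $E$-theory.

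\begin{introB}
Every longitudinally elliptic operator $D$ satisfies
\[\cl{D}\circ\cl{p^*}=\cl{\fm_\K}\circ(1_{\cfrak(X)}\otimes\ind(D)).\]
\end{introB}

\begin{introC}
If a vector bundle $F\to M$ has class $[F]=p^*(x_F)$, then
$\ind(D_F)=x_F\cdot\ind(D)$. If $T\cF$ is $\operatorname{spin}^c$ of even rank,
with Dirac operator $\slashed D$, then $p_!(p^*x)=x\cdot\ind(\slashed D)$ for
all $x\in K^*_{FJ}(M/\cF)$.
\end{introC}

This note gives a simpler proof of these results. It rests on two observations.

The first is analytic. Far out in the cone, a function of vanishing variation
is uniformly close, in any foliation chart, to a function of the transverse
coordinate alone. Locally, such a function commutes \emph{exactly} with
convolution kernels and with longitudinal differential operators. Both
commutator estimates that we need follow from this by the triangle inequality
(Lemmas \ref{lem:kernel} and \ref{lem:resolvent}). In \cite{W} the first
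estimate requires a length function on the holonomy groupoid, a faithful
representation and an $L^2$-estimate of integral kernels (ibid., Section 2.3
and Lemmas 7.2, 9.2). The second requires a leafwise mollification (ibid.,
Lemma 11.5). None of these is needed here.

The second observation is formal. A bounded path in a $C^*$-algebra has an
initial point and a germ at infinity, and these define the same morphism in the
asymptotic category (Lemma \ref{lem:ends}). This replaces the three separate
homotopies and the uniform continuity lemma in Sections 9--11 of \cite{W}.

Since we never choose a representation, $A$ may be the reduced or the full
foliation algebra, and coefficient algebras need not be nuclear. The arguments
of \cite{W} are confined to the reduced algebra, and its Question 9.3 asks for
the commutator estimate in the maximal tensor product.
Lemma~\ref{lem:kernel} answers that question affirmatively.

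The statements, the formula for $\fm_\K$, and the idea of rescaling $D$ and
using the resolvent identity are due to Wulff. Replacing a slowly varying
function by constants on the members of a cover is a standard device of coarse
geometry, cf.\ \cite[Chapter 5]{RoeMem}; we use functions on a transversal in
place of the constants. Lemma~\ref{lem:ends} is folklore, and the substitution
$\max(t,u)$ in the proof of Theorem~\ref{thm:assoc} is of the kind used for
\cite[Proposition 2.8]{GHT}. Related pairings and index formulas for complete
manifolds and Roe algebras are found in \cite{WCoarse,BL}.

No result of \cite{W} is used. What we quote from the literature is the
background needed to state the theorems. The functoriality of foliated cones
\cite[Section 3]{W} is an independent matter which we do not discuss.

Throughout, $\otimes$ is the maximal graded tensor product, and coefficient
algebras $Q$ are trivially graded.

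\section{Basic definitions}

\subsection{The foliated cone and its corona}
Fix a Riemannian metric $\mu$ on $M$ and let $\mu_N$ be its component normal to
the leaves. The foliated cone $X$ is $[0,\infty)\times M$ with the metric
$dt^2+\mu+t^2\mu_N$.

For a $C^*$-algebra $Q$, let $\ucbar(X;Q)$ consist of the bounded continuous
$g\colon X\to Q$ of \emph{vanishing variation}: for each $R>0$,
\[\sup\{\|g(z)-g(z')\| : d(z,z')\le R\}\to0\qquad\text{as }z\to\infty.\]
Put $\uc(X;Q)=\ucbar(X;Q)/C_0(X;Q)$ and $\cfrak(X)=\uc(X;\K)$, where $\K$ is
the algebra of compact operators on $\ell^2$. Overlines denote classes in
quotient algebras. Pointwise multiplication gives a $*$-homomorphism
\[\nabla\colon\uc(X;Q_1)\otimes\uc(X;Q_2)\to\uc(X;Q_1\otimes Q_2).\]
The product in the ring $K^*_{FJ}(M/\cF)$ is the exterior product followed by
$\nabla$ and an isomorphism $\K\otimes\K\cong\K$ \cite[Definition 6.1]{WRing}.

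Let $g_t\in C(M,Q)=C(M)\otimes Q$ be the restriction of $g\in\ucbar(X;Q)$ to
$\{t\}\times M$. It depends continuously on $t$. Define $\varepsilon_R(t)$ as
the supremum of $\|g_t(x)-g_t(y)\|$ over all $x,y\in M$ joined by a leafwise
path of length at most $R$. Such a path has the same length in every slice of
the cone, so
\begin{equation}\label{eq:eps}
\lim_{t\to\infty}\varepsilon_R(t)=0\qquad\text{for every }R.
\end{equation}
The geometry of the cone enters our estimates only through \eqref{eq:eps}.

\subsection{The holonomy groupoid and Hilbert modules}
References for this subsection are \cite[Sections 5, 6]{Connes} and
\cite[Section 5]{Kord}. We write foliation charts as
$\kappa\colon V\times W\to U\subset M$, where $V$ is the open unit ball and the
sets $\kappa(V\times\{w\})$ are the plaques. We only use charts that are
relatively compact restrictions of larger ones. The plaques of such a chart
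have uniformly bounded leafwise diameter.

The holonomy groupoid $G$ is covered by charts $\Omega\cong V\times W\times V$
in which source and range are
\[s(v_1,w,v_0)=\kappa_0(v_0,w),\qquad r(v_1,w,v_0)=\kappa_1(v_1,w).\]
Here $\kappa_j\colon V\times W\to U_j$ are foliation charts whose transversals
have been identified by holonomy along a finite chain of foliation charts.
Adding the plaque diameters along this chain gives a number $R=R(\Omega)$ such
that
\begin{equation}\label{eq:R}
\begin{minipage}{0.8\textwidth}
for each $w\in W$, any two points of
$\kappa_0(V\times\{w\})\cup\kappa_1(V\times\{w\})$ are joined by a leafwise
path of length at most $R$.
\end{minipage}
\end{equation}
An element of $C_c^\infty(G,\,\cdot\,)$ is a finite sum of smooth sections,
each compactly supported in one such chart and extended by zero. This
convention covers non-Hausdorff $G$.

Let $A$ be the reduced or the full $C^*$-completion of the convolution algebra
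$C_c^\infty(G)$. For a graded hermitian bundle $E\to M$, the space
$C_c^\infty(G,r^*E)$ completes to a Hilbert $A$-module $\cE$. We abbreviate
\[B=\K(\cE),\]
so that $B=A$ for the trivial line bundle. Convolution operators with kernels
in $C_c^\infty(G,r^*E\otimes s^*E^*)$ are dense in $B$. Continuous
endomorphisms of $E$, and in particular functions on $M$, act on $\cE$ as
elements of $\B(\cE)$, the algebra of adjointable operators. If $T$ has kernel
$a$ and $\varphi\in C^\infty(M)$, then $\varphi T$ and $T\varphi$ have kernels
$(\varphi\circ r)a$ and $(\varphi\circ s)a$.

Embedding $E$ into a trivial graded bundle makes $B$ a corner of a graded
matrix algebra over $A$. The resulting \emph{Morita map} $K_*(B)\to K_*(A)$
does not depend on the embedding, and it is bijective if no fibre of $E$ is
zero.

Our computations take place in $N=\B(\cE)\otimes\tilde Q$, where $\tilde Q$ is
the unitalization. This algebra contains $B\otimes Q$ as an ideal. It receives
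$*$-homomorphisms from $\B(\cE)$ and from $C(M,Q)$, which we omit from the
notation. The image of $C(M,Q)$ is even, and $C(M,Q)\cdot B\subset B\otimes Q$.

\subsection{Functions constant on plaques}\label{sec:plaques}
Given a foliation chart $\kappa\colon V\times W\to U$, a function
$\chi\in C_c^\infty(U)$ and a continuous map $k\colon W\to Q$, define
$\chi k\in C(M,Q)$ by
\[(\chi k)(\kappa(v,w))=\chi(\kappa(v,w))\,k(w),\qquad
\chi k=0\ \text{ outside }U.\]
Only the values of $k$ on a compact subset of $W$ matter. There $k$ is a
uniform limit of finite sums of maps $k'(\,\cdot\,)\,q$ with
$k'\in C^\infty(W)$ and $q\in Q$. Consequently the two identities
\eqref{eq:exact1} and \eqref{eq:exact2} below, which are linear and norm
continuous in $k$, need only be checked for smooth scalar $k$.

\section{The asymptotic category and $E$-theory}

We use the framework of \cite[Chapters 2, 4]{GHT} and \cite[Section 2]{HG},
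which allows non-separable algebras. For a graded $C^*$-algebra $Z$ put
\[\fT Z=C_b([1,\infty),Z),\qquad \fA Z=\fT Z/C_0([1,\infty),Z).\]
A morphism $Y\to Z$ of the \emph{asymptotic category} is the class $\cl{\phi}$
of a graded $*$-homomorphism $\phi\colon Y\to\fA^nZ$, $n\ge0$. The class does
not change if we include $Z$ into $\fA Z$ as constant functions, or if we alter
$\phi$ by a homotopy $Y\to\fA^n(C([0,1],Z))$. The composite
$\cl{\psi}\circ\cl{\phi}$ is represented by $\fA^n(\psi)\circ\phi$. The
category is monoidal, and $\cl{\phi}\otimes1$ is obtained by tensoring
pointwise with the identity.

Let $\cS$ be $C_0(\R)$, graded by parity. A morphism
$\xi\colon\cS\otimes Y\to Z$ of the asymptotic category defines an element of
$E(Y,Z)$. So does a morphism $Y\to Z$, by way of the counit $f\mapsto f(0)$,
and this gives a monoidal functor to $E$-theory. For morphisms
$\phi\colon Y'\to Y$ and $\psi\colon Z\to Z'$ of the asymptotic category, the
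counit identity shows that the $E$-theory products $\psi\circ\xi\circ\phi$ and
$\xi\otimes1$ are represented by $\psi\circ\xi\circ(1_\cS\otimes\phi)$ and
$\xi\otimes1$ formed in the asymptotic category. Finally
$K_j(Z)=E(\C,C_0(\R^j)\otimes Z)$, and $\K$ and matrix algebras are identified
with $\C$ in $E$-theory by stability.

Let $\ev_1\colon\fT Z\to Z$ be evaluation at $1$ and $\pi\colon\fT Z\to\fA Z$
the quotient map.

\begin{lem}\label{lem:ends}
We have $\cl{\ev_1}=\cl{\pi}$ as morphisms $\fT Z\to Z$. Hence, for every
$*$-homomorphism $\Phi\colon Y\to\fA(\fT Z)$, the $*$-homomorphisms
$\fA(\ev_1)\circ\Phi$ and $\fA(\pi)\circ\Phi$ have the same class.
\end{lem}

\begin{proof}
For $b\in\fT Z$, the map $u\mapsto(\theta\mapsto b(u^\theta))$ from
$[1,\infty)$ to $C([0,1],Z)$ is bounded. It is continuous because $b$ is
uniformly continuous on compact intervals. This defines a homotopy
$\fT Z\to\fA(C([0,1],Z))$, which gives the constant $b(1)$ at $\theta=0$ and
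$\pi(b)$ at $\theta=1$. For the second claim, compose with $\cl{\Phi}$.
\end{proof}

We shall describe such a $\Phi$ by a formula in two variables. The variable $t$
belongs to the outer functor $\fA$, and $u$ belongs to $\fT$.

\section{The module structure}

\begin{lem}\label{lem:kernel}
For $g\in\ucbar(X;Q)$ and $T\in B$ we have $\|[g_t,T]\|\to0$ in $N$ as
$t\to\infty$.
\end{lem}

\begin{proof}
Since $g$ is bounded, we may assume that $T$ has a kernel $a$ compactly
supported in one chart $\Omega$. Let $\kappa_0,\kappa_1,R$ be as in
\eqref{eq:R}. Choose $\chi_j\in C_c^\infty(U_j)$ with values in $[0,1]$ such
that $\chi_1=1$ on $r(\supp a)$ and $\chi_0=1$ on $s(\supp a)$. Then
$\chi_1T=T=T\chi_0$. Moreover, every continuous $k\colon W\to Q$ satisfies
\begin{equation}\label{eq:exact1}
(\chi_1k)\,T=T\,(\chi_0k),
\end{equation}
because for smooth scalar $k$ both sides have the kernel
$k(w)\,a(v_1,w,v_0)$. Applying this to $k_t(w)=g_t(\kappa_0(0,w))$ gives
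\[[g_t,T]=(\chi_1g_t-\chi_1k_t)\,T-T\,(\chi_0g_t-\chi_0k_t).\]
By \eqref{eq:R}, both functions in parentheses have supremum norm at most
$\varepsilon_R(t)$. Thus $\|[g_t,T]\|\le2\varepsilon_R(t)\|T\|$, and
\eqref{eq:eps} applies.
\end{proof}

\begin{thm}\label{thm:m}
For every $C^*$-algebra $Q$, the formula
$\bar g\otimes T\mapsto\overline{t\mapsto g_tT}$ defines a $*$-homomorphism
\[\fm_Q\colon\uc(X;Q)\otimes B\to\fA(B\otimes Q).\]
\end{thm}

\begin{proof}
The $*$-homomorphisms $\bar g\mapsto\overline{t\mapsto g_t}$ and $T\mapsto T$
into $\fA N$ commute by Lemma~\ref{lem:kernel}. Their product is therefore
defined on the maximal tensor product. It takes values in the closed subalgebra
$\fA(B\otimes Q)$.
\end{proof}

\begin{thm}\label{thm:assoc}
For all $C^*$-algebras $Q_1,Q_2$ we have, in the asymptotic category,
\[(\cl{\fm_{Q_1}}\otimes1_{Q_2})\circ(1_{\uc(X;Q_1)}\otimes\cl{\fm_{Q_2}})
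=\cl{\fm_{Q_1\otimes Q_2}}\circ(\cl{\nabla}\otimes1_B).\]
\end{thm}

\begin{proof}
Put $N'=\B(\cE)\otimes\tilde Q_1\otimes\tilde Q_2$. Map $\uc(X;Q_1)$,
$\uc(X;Q_2)$ and $B$ to $\fA(\fT N')$ by
\[\bar g\mapsto g_{\max(t,u)},\qquad \bar h\mapsto h_t,\qquad T\mapsto T.\]
The first map is well defined. Indeed, it is continuous in $t$ uniformly in $u$
because $\tau\mapsto g_\tau$ is uniformly continuous on compact intervals. If
$g\in C_0(X;Q_1)$, it tends to $0$ uniformly in $u$ because $\max(t,u)\ge t$.

The first two maps commute exactly. Both commute with the third by
Lemma~\ref{lem:kernel}, again because $\max(t,u)\ge t$. Their product is a
$*$-homomorphism
\begin{gather*}
\Phi\colon\uc(X;Q_1)\otimes\uc(X;Q_2)\otimes B
\to\fA(\fT(B\otimes Q_1\otimes Q_2)),\\
\bar g\otimes\bar h\otimes T\mapsto g_{\max(t,u)}\,h_t\,T.
\end{gather*}
At $u=1$ the formula reads $g_th_tT$, so $\fA(\ev_1)\circ\Phi$ represents the
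right hand side. For $u\ge t$ it reads $g_uh_tT$. So $\fA(\pi)\circ\Phi$ sends
$\bar g\otimes\bar h\otimes T$ to
$\overline{t\mapsto\overline{u\mapsto g_uh_tT}}$, which by the definition of
composition represents the left hand side. Lemma~\ref{lem:ends} finishes the
proof.
\end{proof}

\begin{cor}[cf.\ {\cite[Corollary 9.6, Lemma 9.7]{W}}]\label{cor:module}
The product $x\cdot y=\cl{\fm_\K}\circ(x\otimes y)$ makes $K_*(B)$ a unital
graded module over $K^{-*}_{FJ}(M/\cF)$. In particular this holds for
$K_*(A)=K_C^{-*}(M/\cF)$, and the Morita map $K_*(B)\to K_*(A)$ is a module
homomorphism.
\end{cor}

\begin{proof}
The product is bilinear. Theorem~\ref{thm:assoc} with $Q_1=Q_2=\K$ gives
$x\cdot(x'\cdot y)=(x\cdot x')\cdot y$, since $\fm_Q$ is natural in $Q$ and so
respects the isomorphism $\K\otimes\K\cong\K$. The unit of the ring is the
class of a constant rank one projection $e$, and
$\fm_\K(\bar e\otimes T)=T\otimes e$ is the map inducing stability. The
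inclusion of $B$ into a matrix algebra over $A$ is a $C(M)$-bimodule map, so it
intertwines the maps $\fm_\K$.
\end{proof}

\begin{rem}
Theorem 9.1 of \cite{W} is Theorem~\ref{thm:m} followed by the quotient map
onto the minimal tensor product. Theorem 9.4 of \cite{W} is
Theorem~\ref{thm:assoc} for nuclear $Q_1,Q_2$.
\end{rem}

\section{Longitudinal index theory}

A \emph{longitudinally elliptic operator} is an odd symmetric first order
differential operator $D$ on $E$ which differentiates only along the leaves and
is elliptic on each leaf. For $\varphi\in C^\infty(M)$, the commutator
$[D,\varphi]$ is an endomorphism of $E$ which depends only on
$d\varphi|_{T\cF}$.

We also write $D$ for the closure in $\cE$ of the lift of $D$ to
$C_c^\infty(G,r^*E)$. This closure is selfadjoint and regular, and $f(D)\in B$
for all $f\in\cS$; see \cite{Vas}, \cite[Section 8.2]{Kord}, and also
\cite{AS} for the full algebra. The class $\cl{D}\in E(C(M),B)$ is given by
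\[\rho\colon\cS\otimes C(M)\to\fA B,\qquad
f\otimes\varphi\mapsto\overline{u\mapsto\varphi\,f(D/u)}.\]
It is the image of the Kasparov class of $D$ under the Connes--Higson map
\cite{CH}. The index $\ind(D)\in E(\C,B)$ is the restriction of $\cl{D}$ to the
constant functions. We use the same symbols for the images of these classes
under the Morita map.

By definition, $\ind(D)$ is represented by the composite of $\pi$ with the
$*$-homomorphism $\cS\to\fT B$, $f\mapsto(u\mapsto f(D/u))$. By
Lemma~\ref{lem:ends}, it is therefore also represented by
\begin{equation}\label{eq:ind}
\cS\to B,\qquad f\mapsto f(D).
\end{equation}

For a hermitian bundle $F\to M$, a twisted operator $D_F$ is a longitudinally
elliptic operator on $E\otimes F$ whose symbol is that of $D$ tensored with
$1_F$. The following fact is well known, and we include its proof for
completeness.

\begin{lem}\label{lem:twist}
$\ind(D_F)=\cl{D}\circ[F]$ in $K_0(A)$.
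\end{lem}

\begin{proof}
Write $F$ as the image of a projection $P\in M_n(C^\infty(M))$. On
$E\otimes\C^n$ consider $D_1=D\otimes1$ and $D_2=D_F\oplus(1-P)D_1(1-P)$. They
have the same symbol, so $D_1-D_2$ is bounded. The resolvent identity gives
\[\|(D_1/u\pm i)^{-1}-(D_2/u\pm i)^{-1}\|\le\|D_1-D_2\|/u.\]
Hence $Pf(D_1/u)-Pf(D_2/u)\to0$ for every $f\in\cS$. The first family
represents $\cl{D}\circ[F]$. The second equals $f(D_F/u)\oplus0$ and represents
$\ind(D_F)$.
\end{proof}

\section{Twisted operators}

Let $\cl{p^*}\in E(\cfrak(X),C(M))$ be the class of
\[\cfrak(X)\to\fA(C(M)\otimes\K),\qquad\bar g\mapsto\overline{t\mapsto g_t}.\]
Composition with it is the pullback
$p^*\colon K^*_{FJ}(M/\cF)\to K^*_{FJ}(M)\cong K^*(M)$. To see this, let
$\cO M$ be the cone of the foliation by points. The pullback is induced by the
inclusion $\cfrak(X)\subset\cfrak(\cO M)$. The identification with $K^*(M)$ is
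induced by $C(M)\otimes\K\subset\cfrak(\cO M)$ \cite[Proposition 6.2]{WRing},
and the formula above, applied on $\cfrak(\cO M)$, is a left inverse of that
inclusion.

\begin{thm}[cf.\ {\cite[Theorem 11.2]{W}}]\label{thm:index}
Every longitudinally elliptic operator $D$ satisfies
\[\cl{D}\circ\cl{p^*}=\cl{\fm_\K}\circ(1_{\cfrak(X)}\otimes\ind(D))
\quad\text{in }E(\cfrak(X),B).\]
\end{thm}

We first draw the consequences. Composing with $x\in K^*_{FJ}(M/\cF)$ gives
\begin{equation}\label{eq:proj}
\cl{D}\circ p^*(x)=x\cdot\ind(D),
\end{equation}
and by Corollary~\ref{cor:module} this also holds in $K_C^*(M/\cF)$.

\begin{cor}\label{cor:twist}
If $[F]=p^*(x_F)$ with $x_F\in K^0_{FJ}(M/\cF)$, then
$\ind(D_F)=x_F\cdot\ind(D)$ in $K^0_C(M/\cF)$.
\end{cor}

\begin{proof}
Combine \eqref{eq:proj} with Lemma~\ref{lem:twist}.
\end{proof}

\begin{cor}\label{cor:shriek}
If $T\cF$ is $\operatorname{spin}^c$ of even rank, with Dirac operator
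$\slashed D$, then $p_!(p^*x)=x\cdot\ind(\slashed D)$ for all
$x\in K^*_{FJ}(M/\cF)$.
\end{cor}

\begin{proof}
The wrong way map $p_!\colon K^*(M)\to K_C^*(M/\cF)$ is the product with the
class of $\slashed D$ \cite{CS}. So this is \eqref{eq:proj} for
$D=\slashed D$.
\end{proof}

Each operator $f(\lambda D)$ asymptotically commutes with $g_t$ by
Lemma~\ref{lem:kernel}. The theorem requires this to be uniform in $\lambda$.

\begin{lem}\label{lem:resolvent}
For $g\in\ucbar(X;Q)$ and $f\in\cS$ we have
\[\lim_{t\to\infty}\ \sup_{0<\lambda\le1}\|[g_t,f(\lambda D)]\|=0.\]
\end{lem}

\begin{proof}
The functions $f$ with this property form a closed subalgebra of $\cS$. By the
Stone--Weierstrass theorem it suffices to treat the resolvents
$J=(\lambda D\pm i)^{-1}$, which have norm at most $1$. A function
$\varphi\in C^\infty(M)$ preserves the core $C_c^\infty(G,r^*E)$ and has
bounded commutator with $D$, so $[\varphi,J]=\lambda J[D,\varphi]J$.

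Cover $M$ by finitely many foliation charts
$\kappa_j\colon V\times W_j\to U_j$, and let $R$ bound the leafwise diameters
of their plaques. Choose real functions $\chi_j\in C_c^\infty(U_j)$ with
$\sum_j\chi_j^2=1$. Put $c_j=[D,\chi_j]$, so that
\[\textstyle\sum_jc_j\chi_j=\tfrac12[D,1]=0.\]
Every continuous $k\colon W_j\to Q$ satisfies
\begin{equation}\label{eq:exact2}
[\chi_j^2k,J]=2\lambda\,J\,c_j\,(\chi_jk)\,J.
\end{equation}
Indeed, a smooth scalar $k$ has no leafwise derivative, whence
$[D,\chi_j^2k]=2c_j\chi_jk$.

Now set $k_{j,t}(w)=g_t(\kappa_j(0,w))$ and
$\tilde g_t=\sum_j\chi_j^2k_{j,t}$. Both $g_t-\tilde g_t$ and
$\chi_jk_{j,t}-\chi_jg_t$ have supremum norm at most $\varepsilon_R(t)$.
Summing \eqref{eq:exact2} over $j$ and using $\sum_jc_j\chi_j=0$, we get
\[[\tilde g_t,J]=2\lambda\sum_jJ\,c_j\,(\chi_jk_{j,t}-\chi_jg_t)\,J.\]
Therefore
\[\|[g_t,J]\|\le2\varepsilon_R(t)\Bigl(1+\sum_j\|c_j\|\Bigr)
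\qquad\text{for all }0<\lambda\le1,\]
and the right hand side tends to $0$ by \eqref{eq:eps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Take $Q=\K$. By Lemma~\ref{lem:resolvent}, the $*$-homomorphisms
$f\mapsto f(D/u)$ and $\bar g\mapsto g_t$ from $\cS$ and $\cfrak(X)$ to
$\fA(\fT N)$ commute. Their product is a $*$-homomorphism
\[\Phi\colon\cS\otimes\cfrak(X)\to\fA(\fT(B\otimes\K)),\qquad
f\otimes\bar g\mapsto g_t\,f(D/u).\]
The map $\fA(\ev_1)\circ\Phi$ sends $f\otimes\bar g$ to
$\fm_\K(\bar g\otimes f(D))$. By \eqref{eq:ind} it represents
$\cl{\fm_\K}\circ(1_{\cfrak(X)}\otimes\ind(D))$. The map $\fA(\pi)\circ\Phi$
sends $f\otimes\bar g$ to
\[\overline{t\mapsto\overline{u\mapsto g_t\,f(D/u)}}
=\overline{t\mapsto(\rho\otimes1_\K)(f\otimes g_t)},\]
so it represents $\cl{D}\circ\cl{p^*}$. The two classes agree by
Lemma~\ref{lem:ends}.
\end{proof}

\end{document}
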